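\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\QH{\mathbb{H}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Analytic discs and Gromov hyperbolicity]{On analytic discs and the Gromov hyperbolicity of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of H.~Gaussier and H.~Seshadri: an analytic disc in the boundary of a smooth bounded convex domain of $\C^n$ prevents its Kobayashi distance from being Gromov hyperbolic. We show that hyperbolicity would allow the disc to be dilated indefinitely inside the closure of the domain. Neither quasi-geodesics nor a reduction to affine discs are needed.

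The argument makes no use of smoothness, and it also gives A.~Zimmer's extension to all convex domains containing no complex line.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

A geodesic metric space is hyperbolic in the sense of M.~Gromov \cite{gro} when its triangles are uniformly thin. For a domain $D\subset\C^n$ with its Kobayashi distance $d^K_D$, one would like to read this property from the complex geometry of $\partial D$. Z.~Balogh and M.~Bonk \cite{bb} showed that bounded strongly pseudoconvex domains are Gromov hyperbolic.

In the opposite direction, H.~Gaussier and H.~Seshadri \cite[Theorem 1.1]{gs} proved that an analytic disc in the boundary is an obstruction for bounded convex domains of class $\mathcal C^\infty$. N.~Nikolov, P.~J.~Thomas and M.~Trybu\l a \cite{ntt} gave a shorter argument in $\C^2$, valid for $\mathcal C^{1,1}$ boundaries. A.~Zimmer \cite[Theorem 3.1]{z1} removed all regularity assumptions, in every dimension. Versions for $\C$-convex domains followed in \cite{z2,bgnt}.

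The simplest earlier proof that we know is Zimmer's. It first replaces the disc by an affine one, using a theorem of S.~Fu and E.~Straube \cite{fs}. It then shows that three families of segments are quasi-geodesics with uniform constants, and that the triangles they form are not uniformly thin. The conclusion comes, as in \cite{gs}, from the Morse lemma on the stability of quasi-geodesics \cite[III.H.1.7]{bh}. The purpose of this note is to give a proof without any of these steps.

\vspace{2mm}
By an {\it analytic disc} we mean the image of a nonconstant holomorphic map defined on the unit disc $\Delta$. The main statement is the theorem of Gaussier and Seshadri, with the smoothness hypothesis omitted.

\begin{theorem}\label{main-thm}
If the boundary of a bounded convex domain $D\subset\C^n$ contains an analytic disc, then $(D,d_D^K)$ is not Gromov hyperbolic.
\end{theorem}

A few more lines give Zimmer's theorem in full.

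\begin{theorem}\label{unb-thm}
The same holds for every convex domain $D\subset\C^n$ that contains no complex affine line.
\end{theorem}

Let us describe the idea. In the bidisc, every point $(0,\zeta)$ with $|\zeta|\le\rho<1$ lies halfway between $(-\rho,0)$ and $(\rho,0)$. In a Gromov hyperbolic space, on the contrary, the points lying roughly halfway between two given points form a set of uniformly bounded diameter. If $f$ is a disc in $\overline D$ with $f(0)=0\in\partial D$, we carry the product picture into $D$ by the maps
$$
D\times\Delta\to D,\qquad (z,\zeta)\mapsto tz+(1-t)f(\zeta),\qquad 0<t<1 .
$$
They do not increase distances, so the only danger is that they bring the two endpoints much closer together. We prevent this by taking endpoints $a$ and $sa$, where $a$ almost minimizes the displacement of a homothety $z\mapsto sz$. It then turns out that $f$ can be dilated by a fixed factor without leaving $\overline D$. Repeating the dilation gives a contradiction.

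Several ingredients are borrowed. The bidisc is already the model in \cite{gs}, and the configuration of four points above is the one used for products in \cite[Proposition 1]{ntt}. Zimmer \cite{z3} obtained asymptotically isometric bidiscs by taking limits of affinely rescaled domains. A remark in \cite[Section 3]{z1}, which refers to an argument of N.~Ivanov, also uses hyperbolicity to turn a finite bound into a uniform one, there by way of the Morse lemma. Convex combinations of holomorphic maps are a classical tool, see \cite{lem,ab}. Lemmas~\ref{half-lem} and~\ref{mid-lem} are known, and we include their proofs. The choice of the endpoints and the dilation argument appear to be new.

\section{Notations and Definitions}

$\bullet$ The Kobayashi metric is normalized to be $|d\zeta|/(1-|\zeta|^2)$ on $\Delta$. On $\QH=\{w\in\C:\Re w>0\}$ it is then $|dw|/(2\Re w)$.

\vspace{2mm}
$\bullet$ If $D$ is a convex domain, then $tz+(1-t)w\in D$ whenever $z\in D$, $w\in\overline D$ and $0<t<1$. In particular $tD\subset D$ if $0\in\partial D$.

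\begin{definition}
Let $(X,d)$ be a {\it geodesic} metric space: any two points $a,b$ are joined by an isometric image $[a,b]$ of a compact real interval.

$(i)$ $X$ is {\it $\delta$-hyperbolic} if, in every geodesic triangle, each point of a side is at distance at most $\delta$ from the union of the other two sides. It is {\it Gromov hyperbolic} if this holds for some $\delta>0$.

$(ii)$ A point $x$ is a {\it midpoint} of $a$ and $b$ if $d(a,x)=d(b,x)=\frac12d(a,b)$. It is a {\it rough midpoint} of $a$ and $b$ if
$$
\max\{d(a,x),d(b,x)\}\le\tfrac12\,d(a,b)+1 .
$$
\end{definition}

We take for granted three standard facts. For bounded domains all three are also used in \cite{gs}.

\vspace{2mm}
\noindent{\bf (K1)} Holomorphic maps do not increase the Kobayashi distance \cite[Section 3.1]{kob}.

\vspace{1mm}
\noindent{\bf (K2)} For any two domains $D$ and $E$ one has \cite[Theorem 3.1.9]{kob}
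$$
d^K_{D\times E}\big((z,w),(z',w')\big)=\max\{d^K_D(z,z'),\,d^K_E(w,w')\}.
$$

\noindent{\bf (K3)} If $D$ is convex and contains no complex affine line, then $(D,d^K_D)$ is a geodesic metric space. Indeed it is a locally compact complete length space \cite{barth}, so the Hopf--Rinow theorem \cite[I.3.7]{bh} applies.

\section{Proof of Theorems~\ref{main-thm} and~\ref{unb-thm}}

Both theorems follow from the next proposition, which is proved in Section~\ref{tri-section}.

\begin{proposition}\label{dil-prop}
Let $D\subset\C^n$ be a convex domain containing no complex affine line, with $0\in\partial D$. Suppose that $(D,d_D^K)$ is $\delta$-hyperbolic, and set $\lambda=e^{-8\delta-6}$. If $f:\Delta\to\overline D$ is holomorphic and $f(0)=0$, then $f/(1-\lambda)$ also maps $\Delta$ into $\overline D$.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{main-thm}.} Let $f:\Delta\to\partial D$ be holomorphic and nonconstant. After a translation, $f(0)=0$. If $D$ were $\delta$-hyperbolic, repeated use of Proposition~\ref{dil-prop} would give
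\begin{equation}\label{iter-eq}
(1-\lambda)^{-j}f(\Delta)\subset\overline D\qquad\text{for all } j\ge1 .
\end{equation}
This is impossible, since $D$ is bounded and $f\not\equiv0$. \qed

\vspace{2mm}
\noindent{\bf Proof of Theorem~\ref{unb-thm}.} Arguing by contradiction, we reach (\ref{iter-eq}) in the same way. Let $\{\Re\ell>\alpha\}$, with $\ell$ complex linear, be an open half-space containing $D$. Letting $j\to\infty$ in (\ref{iter-eq}) gives $\Re(\ell\circ f)\ge0$. Since $\ell(f(0))=0$, the open mapping theorem forces $\ell\circ f\equiv0$. As $D$ is the intersection of these half-spaces, $D+\C f(\zeta)\subset D$ for every $\zeta\in\Delta$. Choosing $\zeta$ with $f(\zeta)\neq0$, we find a complex line in $D$. \qed

\section{The Kobayashi distance on convex domains}

We need a single lower bound, a special case of an estimate in \cite[Section 2]{z1}.

\begin{lemma}\label{half-lem}
Let $D\subset\C^n$ be a convex domain, let $x,y\in D$ and let $0<s<1$. If the point $p=(y-sx)/(1-s)$ is not in $D$, then
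$$
d^K_D(x,y)\ge\tfrac12\log(1/s).
$$
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{half-lem}.} Separating $p$ from $D$ gives a complex affine function $h:\C^n\to\C$ with $h(p)=0$ and $h(D)\subset\QH$. Since $y-p=s(x-p)$, we have $h(y)=sh(x)$. The metric of $\QH$ is at least $|dw|/(2|w|)$, so by (K1)
$$
d^K_D(x,y)\ge d^K_{\QH}\big(h(x),sh(x)\big)\ge\tfrac12\log(1/s).
$$
\qed

\section{Estimates on triangles}\label{tri-section}

Hyperbolicity enters only through the following lemma. For more general statements on intersections of balls, see \cite{cn} and \cite[Lemma 3.7]{wen}.

\begin{lemma}\label{mid-lem}
In a $\delta$-hyperbolic geodesic space $(X,d)$, any two rough midpoints of $a$ and $b$ are at distance at most $4\delta+2$ from each other.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{mid-lem}.} Put $r=\frac12d(a,b)$ and let $c$ be the midpoint of a fixed geodesic $[a,b]$. Let $x$ be a rough midpoint. There is $u\in[a,x]\cup[b,x]$ with $d(u,c)\le\delta$, and by symmetry we may assume $u\in[a,x]$. Then
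$$
d(u,x)=d(a,x)-d(a,u)\le(r+1)-(r-\delta)=\delta+1 .
$$
So every rough midpoint lies within $2\delta+1$ of $c$. \qed

\vspace{2mm}
\noindent{\bf Proof of Proposition~\ref{dil-prop}.} Write $d=d_D^K$ and fix $\zeta\in\Delta$. Choose $0<s<1$ with $\frac12\log(1/s)\ge2d^K_\Delta(0,\zeta)$, and put
$$
L=\inf_{z\in D}d(z,sz).
$$
Since $0\notin D$, Lemma~\ref{half-lem} gives $L\ge2d^K_\Delta(0,\zeta)$. Pick $a\in D$ with $d(a,sa)\le L+2$, and set $b=sa$. By (K3), $a$ and $b$ have a midpoint $m\in D$.

Let $0<t<1$. Since $ta\in D$ and $tb=s(ta)$, the definition of $L$ gives $d(ta,tb)\ge L$. Apply (K1) and (K2) to the holomorphic map $(z,\eta)\mapsto tz+(1-t)f(\eta)$ from $D\times\Delta$ to $D$. For $z\in\{a,b\}$ and $\eta\in\{0,\zeta\}$ we get
\begin{align*}
d\big(tz,\ tm+(1-t)f(\eta)\big)&\le\max\{d(z,m),\,d^K_\Delta(0,\eta)\}\\
&\le\tfrac12L+1\ \le\ \tfrac12\,d(ta,tb)+1 .
\end{align*}
Thus $x=tm$ and $y=tm+(1-t)f(\zeta)$ are rough midpoints of $ta$ and $tb$. By Lemma~\ref{mid-lem},
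$$
d(x,y)\le4\delta+2<\tfrac12\log(1/\lambda).
$$
Lemma~\ref{half-lem}, with $\lambda$ in place of $s$, now shows that the point
$$
\frac{y-\lambda x}{1-\lambda}=tm+(1-t)\,\frac{f(\zeta)}{1-\lambda}
$$
belongs to $D$. Since $m$ does not depend on $t$, letting $t\to0$ gives $f(\zeta)/(1-\lambda)\in\overline D$. \qed

\begin{thebibliography}{99}

\bibitem{ab} M.~Abate, {\it The Kobayashi distance in holomorphic dynamics and operator theory}, arXiv:1509.01363.

\bibitem{bb} Z.~Balogh, M.~Bonk, {\it Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. {\bf 75} (2000), 504--533.

\bibitem{barth} T.~J.~Barth, {\it Convex domains and Kobayashi hyperbolicity}, Proc. Amer. Math. Soc. {\bf 79} (1980), 556--558.

\bibitem{bgnt} F.~Bracci, H.~Gaussier, N.~Nikolov, P.~J.~Thomas, {\it Local and global visibility and Gromov hyperbolicity of domains with respect to the Kobayashi distance}, arXiv:2201.03070.

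\bibitem{bh} M.~Bridson, A.~Haefliger, {\it Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. {\bf 319}, Springer, 1999.

\bibitem{cn} I.~Chatterji, G.~A.~Niblo, {\it A characterization of hyperbolic spaces}, arXiv:math/0410035.

\bibitem{fs} S.~Fu, E.~Straube, {\it Compactness of the $\overline\partial$-Neumann problem on convex domains}, J. Funct. Anal. {\bf 159} (1998), 629--641.

\bibitem{gs} H.~Gaussier, H.~Seshadri, {\it On the Gromov hyperbolicity of convex domains in $\C^n$}, arXiv:1312.0368.

\bibitem{gro} M.~Gromov, {\it Hyperbolic groups}, in Essays in group theory, Math. Sci. Res. Inst. Publ. {\bf 8}, Springer, 1987, 75--263.

\bibitem{kob} S.~Kobayashi, {\it Hyperbolic complex spaces}, Grundlehren Math. Wiss. {\bf 318}, Springer, 1998.

\bibitem{lem} L.~Lempert, {\it La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France {\bf 109} (1981), 427--474.

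\bibitem{ntt} N.~Nikolov, P.~J.~Thomas, M.~Trybu\l a, {\it Gromov (non-)hyperbolicity of certain domains in $\C^n$}, arXiv:1403.7673.

\bibitem{wen} S.~Wenger, {\it Characterizations of metric trees and Gromov hyperbolic spaces}, arXiv:math/0603539.

\bibitem{z1} A.~Zimmer, {\it Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. {\bf 365} (2016), 1425--1498; arXiv:1405.2858.

\bibitem{z2} A.~Zimmer, {\it Gromov hyperbolicity, the Kobayashi metric, and $\C$-convex sets}, arXiv:1602.01444.

\bibitem{z3} A.~Zimmer, {\it Kobayashi hyperbolic convex domains not biholomorphic to bounded convex domains}, arXiv:2006.07939.

\end{thebibliography}

\end{document}
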